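\documentclass[12pt]{amsart}

\usepackage{amssymb,enumerate}

\newtheorem{teo}{Theorem}
\newtheorem{lem}[teo]{Lemma}
\newtheorem{prop}[teo]{Proposition}

\theoremstyle{definition}
\newtheorem{dfn}[teo]{Definition}
\newtheorem{rk}[teo]{Remark}
\newtheorem{ex}[teo]{Example}

\def\<{\langle}
\def\>{\rangle}
\def\e{\varepsilon}
\def\f{\varphi}
\def\G{\Gamma}
\def\M{{\mathcal M}}
\def\K{{\mathcal K}}
\def\LL{{\mathcal L}}
\def\Z{{\mathbb Z}}
\def\R{{\mathbb R}}
\def\C{{\mathbb C}}
\def\tr{\operatorname{tr}}
\def\Tr{\operatorname{Tr}}
\def\SL{\operatorname{SL}}
\newcommand{\wh}[1]{\widehat{#1}}
\newcommand{\ov}[1]{\overline{#1}}

\begin{document}
\title[Property (T) without strong property (T)]
{Simple $C^*$-algebras with property (T) and without strong property (T)}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Kazhdan's property (T) has two standard bimodule versions for unital
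$C^*$-algebras: property (T) of Bekka and strong property (T) of Leung and
Ng. Leung and Ng asked whether they coincide.

We prove that they do for algebras with at most one tracial state, and that
this bound is sharp. Every compact metrizable space with at least two points
is the space of extremal traces of a simple separable unital $C^*$-algebra
which has property (T) but not strong property (T).

We also show that property (T) is preserved by tensor products, but not by
crossed products by $\Z/2\Z$.
\end{abstract}

\maketitle

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Introduction}
%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

Property (T) of a discrete group can be stated in a qualitative and in a
quantitative form (see \cite{BHV}). The qualitative form says that a unitary
representation with almost invariant vectors contains a non-zero invariant
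vector. The quantitative form says that almost invariant vectors are close to
invariant ones. The two are equivalent for a simple reason: the invariant
vectors form a subrepresentation, and one can pass to its orthogonal
complement.

For operator algebras, representations are replaced by Hilbert bimodules and
invariant vectors by central vectors. Central vectors do not form a
sub-bimodule, so this reason disappears. Connes and Jones proved that for
$\mathrm{II}_1$ factors the two forms are nevertheless equivalent
\cite[Proposition~1]{CJ}. For $C^*$-algebras the qualitative form was
introduced by Bekka \cite{Bekka} and the quantitative one by Leung and Ng
\cite{LN}.

Let $A$ be a unital $C^*$-algebra. By an \emph{$A$-bimodule} we mean a
Hilbert space $H$ with a unital representation of
$A^e=A\otimes_{\max}A^{\mathrm{op}}$. A vector $\xi\in H$ is \emph{central}
if $a\xi=\xi a$ for all $a\in A$. We denote the space of central vectors by
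$H^A$ and the projection onto it by $P_A$. A net of unit vectors $\xi_i$ is
\emph{almost central} if $\|a\xi_i-\xi_ia\|\to0$ for all $a\in A$.

\begin{dfn}[\cite{Bekka,LN}]\label{dfn:T}
The algebra $A$ has \emph{property} (T) if $H^A\ne0$ for every $A$-bimodule
$H$ containing an almost central net. It has \emph{strong property} (T) if
$\|\xi_i-P_A\xi_i\|\to0$ for every almost central net in every $A$-bimodule.
\end{dfn}

\begin{rk}
By \cite[Proposition~2.4]{LN} this agrees with the original definitions in
terms of Kazhdan pairs. The two properties are known to coincide for group
$C^*$-algebras of discrete groups and for nuclear algebras
\cite{Bekka,Brown,LN}. The strong one is needed for several permanence
theorems in \cite{LN}, and it is the one used in the rigidity results of
\cite{Suzuki}.
\end{rk}

Leung and Ng asked whether the two properties always coincide
\cite[Section~2]{LN}. We show that the answer depends on the number of
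traces. Let $T(A)$ be the simplex of tracial states of $A$ and
$\partial T(A)$ its set of extreme points.

\medskip\noindent
{\bf Main Theorem.}\ {\itshape
\begin{enumerate}[\rm(i)]
\item A unital $C^*$-algebra with property {\rm(T)} and at most one tracial
state has strong property {\rm(T)}.
\item Let $X$ be a compact metrizable space with at least two points. Then
there is a simple separable unital $C^*$-algebra $A$, with $\partial T(A)$
homeomorphic to $X$, which has property {\rm(T)} but not strong property
{\rm(T)}.
\end{enumerate}}

\medskip
Part (i) comes from a structure theorem. If $A$ has property (T), then a
canonical ideal of $A^e$ is of type I, and $A$ has strong property (T) exactly
when this ideal has continuous trace (Theorem~\ref{teo:ideal}). For part (ii)
we show that any separable unital $C^*$-algebra can be replaced by a simple one
without changing the trace simplex or either of the two properties
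(Theorem~\ref{teo:simple}). It is then enough to build non-simple examples. For
infinite $X$ they are dimension drop algebras over a Kazhdan group with a large
centre. A dimension drop of the same shape was used by Mommaerts \cite{Momm} to
destroy uniform spectral gap in a $W^*$-bundle. For finite $X$ a different
construction is needed, in which the spectral gap fails for a single extremal
trace.

Leung and Ng also left open whether property (T) passes to co-rigid
extensions, and in particular to tensor products and to crossed products by
Kazhdan groups \cite[after Proposition~4.4]{LN}. It passes to tensor products
(Proposition~\ref{prop:tensor}). The other two statements are false
(Example~\ref{ex:crossed}).

\begin{rk}
Only compact spaces $X$ are of interest in part (ii), because strong property
(T) forces $\partial T(A)$ to be compact (Remark~\ref{rk:Bauer}). For
$C^*$-algebras of Kazhdan groups this compactness is due to Levit, Slutsky and
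Vigdorovich \cite[Corollary~1.6]{LSV}; see also \cite{Slutsky}. Property (T)
alone does not force it (Example~\ref{ex:nonBauer}).
\end{rk}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Preliminaries and notation}
%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

Our general references for $C^*$-algebras are \cite{Dix,Ped}. Inner products
are linear in the second variable. For $C^*$-algebras, $\otimes$ is the
minimal and $\odot$ the algebraic tensor product.

For $\tau\in T(A)$ the GNS space $L^2(\tau)$ is an $A$-bimodule with central
vector $\wh1$, and every central unit vector generates a bimodule of this form.
The commutant of $A^e$ on $L^2(\tau)$ is the centre of $\pi_\tau(A)''$. Thus
$L^2(\tau)$ is irreducible exactly when $\tau$ is extremal, and then
$L^2(\tau)^A=\C\wh1$. For a finite set $F\subset A$ put
$$
\Delta_F=\sum_{a\in F}(a\otimes1-1\otimes a^{\mathrm{op}})^*
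(a\otimes1-1\otimes a^{\mathrm{op}})\in A^e .
$$

\begin{prop}[\cite{LN}, Sections 2--4]\label{prop:LN}
Let $A$ and $B$ be unital $C^*$-algebras.
\begin{enumerate}[\rm(i)]
\item $A$ has property {\rm(T)} if and only if there are $F$ and $\e>0$ such
that $\Delta_F\ge\e$ on every bimodule $H$ with $H^A=0$.
\item $A$ has strong property {\rm(T)} if and only if there are $F$ and
$\delta>0$ such that $\Delta_F\ge\delta(1-P_A)$ on every bimodule.
\item Both properties pass to quotients and to finite direct sums.
\item If $B$ has strong property {\rm(T)} and a tracial state, then each of
the two properties holds for $A\otimes B$ if and only if it holds for $A$.
\end{enumerate}
\end{prop}

Suppose that a Kazhdan group $G$ is represented by unitaries in $A$. It acts
on every $A$-bimodule $H$ by conjugation, and we write $H^G$ for the space of
fixed vectors. The distance from an almost central net to $H^G$ tends to zero
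\cite[Proposition~1.1.9]{BHV}. In particular, every quotient of $C^*(G)$ has
strong property (T).

The group $\SL_3(\Z)$ is a Kazhdan group, and its reduced $C^*$-algebra is
simple with a unique tracial state \cite{BCH}. In particular, it is ICC and
has no non-trivial amenable normal subgroups.

\begin{teo}[\cite{BKKO}, Theorem 4.1]\label{teo:BKKO}
For a discrete group $G$, every tracial state on $C^*_r(G)$ vanishes on the
elements of $G$ outside its largest amenable normal subgroup.
\end{teo}

\begin{teo}\label{teo:tools}
Let $S$ be a separable unital $C^*$-algebra.
\begin{enumerate}[\rm(i)]
\item {\rm(Voiculescu, \cite{Voi})} Any two faithful unital representations of
$S$ on separable Hilbert spaces, whose images contain no non-zero compact
operators, are approximately unitarily equivalent.
\item {\rm(Excision, \cite[Proposition~2.2]{AAP})} For a pure state $\omega$
of $S$ there are positive contractions $a_n\in S$ such that $\omega(a_n)=1$ and
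$\|a_nsa_n-\omega(s)a_n^2\|\to0$ for all $s\in S$.
\end{enumerate}
\end{teo}

Finally, let $I$ be any $C^*$-algebra. The elements $x\in I_+$ for which
$\pi\mapsto\Tr\pi(x)$ is finite and continuous on $\wh I$ form the positive
part of an ideal. One says that $I$ has \emph{continuous trace} if this ideal
is dense \cite[4.5.2]{Dix}. In that case $I$ acts by compact operators in every
irreducible representation. Moreover, the ideal then contains $f(x)$ for every
$x\in I_+$ and every continuous $f\ge0$ vanishing near $0$
\cite[Theorem~5.6.1]{Ped}.

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Some properties of the Kazhdan ideal}
%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

In this section $A$ is a unital $C^*$-algebra with property (T), not
necessarily separable. We fix $F$ and $\e$ as in
Proposition~\ref{prop:LN}(i) and put $h_A=(1-\Delta_F/\e)_+$.

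\begin{dfn}
The \emph{Kazhdan ideal} $\K(A)\subset A^e$ consists of the elements which act
as zero on every bimodule without non-zero central vectors.
\end{dfn}

\begin{lem}\label{lem:ideal}
For every finite $F'\supset F$ one has $(\e-\Delta_{F'})_+\in\K(A)$. For every
bimodule $H$ the closed linear spans of $\K(A)H$ and of $AH^A$ coincide.
\end{lem}

\begin{proof}
The first claim follows from $\Delta_{F'}\ge\Delta_F$. The closed span $H_c$
of $AH^A$ is a sub-bimodule, and $H_c^\perp$ has no non-zero central vectors.
Hence $\K(A)H\subset H_c$. Conversely, $h_A\in\K(A)$ fixes every central
vector, so $AH^A\subset\K(A)H$.
\end{proof}

\begin{teo}\label{teo:ideal}
Let $A$ be a unital $C^*$-algebra with property {\rm(T)}.
\begin{enumerate}[\rm(i)]
\item The algebra $\K(A)$ is of type {\rm I}, and $\tau\mapsto L^2(\tau)$ is a
bijection from $\partial T(A)$ onto its spectrum.
\item The algebra $A$ has strong property {\rm(T)} if and only if $\K(A)$ has
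continuous trace.
\end{enumerate}
\end{teo}

\begin{proof}
(i) A non-zero non-degenerate representation of $\K(A)$ extends to a bimodule
with the same commutant. By Lemma~\ref{lem:ideal} this bimodule contains a
central unit vector, and hence a sub-bimodule $L^2(\tau)$, whose commutant is
abelian. The same applies to every non-zero subrepresentation, so all
representations of $\K(A)$ are of type I. The irreducible ones are therefore of
the form $L^2(\tau)$ with $\tau$ extremal. Every such bimodule occurs, because
$h_A\wh1=\wh1$. It determines $\tau$, since its central unit vector is unique
up to a scalar.

(ii) Suppose that $A$ has strong property (T). By
Proposition~\ref{prop:LN}(ii) and functional calculus there is a projection
$p\in A^e$ which acts as $P_A$ on every bimodule. It belongs to $\K(A)$, and by
(i) it has rank one in every irreducible representation of $\K(A)$. So it has
finite continuous trace and generates a dense ideal of $\K(A)$.

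Conversely, suppose that $\K(A)$ has continuous trace. Its spectrum is
quasi-compact by \cite[3.3.7]{Dix}, since $h_A$ has norm $1$ at every point.
Fix $\tau\in\partial T(A)$. The operator $h_A$ is compact on $L^2(\tau)$, so
the kernel of $\Delta_F$ there is finite-dimensional. Hence we can enlarge $F$
to a finite set $F_\tau$ such that the kernel of $\Delta_{F_\tau}$ on
$L^2(\tau)$ is $\C\wh1$. By Lemma~\ref{lem:ideal} the operator
$(\e-\Delta_{F_\tau})_+$ is also compact on $L^2(\tau)$. So there is
$\delta_\tau\in(0,\e/2)$ such that the spectrum of $\Delta_{F_\tau}$ on
$L^2(\tau)$ does not meet $(0,2\delta_\tau]$.

Let $f\ge0$ be continuous, equal to $1$ on $[0,\delta_\tau]$ and to $0$ on
$[2\delta_\tau,\infty)$. Then $f(\Delta_{F_\tau})$ is obtained from
$(\e-\Delta_{F_\tau})_+$ by applying a function which vanishes near $0$.
Therefore its trace is continuous on the spectrum of $\K(A)$. This trace equals
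$1$ at $\tau$, so it is less than $2$ in a neighborhood of $\tau$. In this
neighborhood the spectral subspace of $\Delta_{F_\tau}$ for $[0,\delta_\tau]$
is one-dimensional, and so
$\Delta_{F_\tau}\ge\delta_\tau(1-P_A)$.

Choose finitely many such neighborhoods covering the spectrum. Let $F'$ be the
union of $F$ and the corresponding sets $F_\tau$, and let $\delta$ be the
minimum of $\e$ and the corresponding $\delta_\tau$. On a bimodule annihilated
by $\K(A)$ we have $h_A=0$, that is, $\Delta_F\ge\e$. Thus
\begin{equation}\label{eq:gap}
\Delta_{F'}\ge\delta(1-P_A)
\end{equation}
on every irreducible bimodule. It follows that the spectrum of $\Delta_{F'}$
in $A^e$ does not meet $(0,\delta)$, and that
$\Delta_{\{a\}}\le4\|a\|^2\delta^{-1}\Delta_{F'}$ in $A^e$ for all $a\in A$.
By the latter inequality the kernel of $\Delta_{F'}$ on any bimodule $H$ is
$H^A$. Hence \eqref{eq:gap} holds on all bimodules, and
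Proposition~\ref{prop:LN}(ii) applies.
\end{proof}

\begin{rk}\label{rk:Bauer}
Let $A$ have strong property (T) and let $p$ be as in the proof. The algebra
$pA^ep$ is commutative, since $p$ has rank at most one in every irreducible
representation. The states of $A^e$ supported by $p$ are exactly those of the
form $a\otimes b^{\mathrm{op}}\mapsto\tau(ab)$ with $\tau\in T(A)$. So $T(A)$
is the state space of $pA^ep$, and $\partial T(A)$ is compact.
\end{rk}

The next statement is known when one of the factors has strong property (T)
\cite[Theorem~4.5]{LN}.

\begin{prop}\label{prop:tensor}
If unital $C^*$-algebras $A$ and $B$ have property {\rm(T)}, then so does
$A\otimes_{\max}B$.
\end{prop}

\begin{proof}
Let $\xi_i$ be an almost central net in a bimodule $H$ over
$A\otimes_{\max}B$. Since $0\le1-h_A\le\Delta_F/\e$, we have
$h_A\xi_i-\xi_i\to0$, and similarly for $h_B$. Hence $h_Bh_A\ne0$ on $H$. By
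Lemma~\ref{lem:ideal} the operator $h_B$ does not vanish on $AH^A$. It commutes
with the action of $A$, so it does not vanish on $H^A$. But $H^A$ is a
$B$-bimodule and $h_B\in\K(B)$. Therefore $H^A$ contains a non-zero
$B$-central vector.
\end{proof}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{The passage to simple algebras}
%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

\begin{teo}\label{teo:simple}
For every separable unital $C^*$-algebra $D$ there is a simple separable unital
$C^*$-algebra $A$ such that $T(A)$ is affinely homeomorphic to $T(D)$, and each
of the two properties of Definition~\ref{dfn:T} holds for $A$ if and only if it
holds for $D$.
\end{teo}

We will find $A$ inside a completion of $D\otimes C^*_r(\SL_3(\Z))$. Put
$\G=\SL_3(\Z)$ and $S_0=C^*_r(\G)$, with canonical unitaries $u_\gamma$. Let
$N$ be the group von Neumann algebra of $\G$, with trace $\tr$. Represent $D$
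faithfully and unitally on a Hilbert space $K$, and put
$$
W=B(K)\,\ov\otimes\,N,\qquad E=\mathrm{id}\otimes\tr:W\to B(K).
$$
We regard $D$ and $N$ as commuting subalgebras of $W$. For $x\in W$ put
\begin{gather*}
\|x\|_2=\|E(x^*x)\|^{1/2},\\
d(x)=\inf_e\bigl(\tr e+\|x(1-e)\|+\|(1-e)x\|\bigr),
\end{gather*}
where $e$ runs over the projections of $N$. Then $d(x^*)=d(x)\le2\|x\|$ and
$d(x+y)\le d(x)+d(y)$. We say that $x_n\to x$ \emph{in measure} if the
sequence $x_n$ is norm bounded and $d(x_n-x)\to0$. Since
$$
\|E(y)\|\le\|y\|_2\le\|y\|(\tr e)^{1/2}+\|y(1-e)\|,
$$
convergence in measure implies $\|x_n-x\|_2+\|x_n^*-x^*\|_2\to0$ and
$E(x_n)\to E(x)$. Let $\M$ be the closure of $D\odot N$ in $W$ with respect
to $d$.

\begin{lem}\label{lem:measure}
\begin{enumerate}[\rm(i)]
\item If $x_n\to x$ and $y_n\to y$ in measure and $x,y\in\M$, then
$x_ny_n\to xy$ in measure.
\item $\M$ is a $C^*$-algebra, and each of its self-adjoint contractions is a
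limit in measure of self-adjoint contractions from $D\otimes S_0$. In
particular, $E(\M)=D$.
\item Let $y_n\in\M$ be a bounded sequence with $d(y_{n+1}-y_n)<\e_n$, where
$\sum\e_n<\infty$. Then any weak cluster point $y$ of this sequence belongs to
$\M$, and $d(y-y_n)\le\sum_{j\ge n}\e_j$.
\end{enumerate}
\end{lem}

\begin{proof}
(i) A product of two sequences tending to $0$ in measure clearly tends to $0$
in measure. Taking adjoints into account, it remains to show that $xy_n\to0$
in measure if $x\in\M$ and $y_n\to0$ in measure. Choose projections $e_n\in N$
with $\tr e_n+\|y_n(1-e_n)\|+\|(1-e_n)y_n\|\to0$. Given $\delta>0$, choose
$z=\sum_{j=1}^ra_j\otimes b_j\in D\odot N$ and a projection $e\in N$ with
$\tr e<\delta$ and $\|(1-e)(x-z)\|<\delta$. Let $f_n$ be the supremum of $e$,
$e_n$ and the range projections of the elements $b_je_n$. Then
$\tr f_n\le\delta+(r+1)\tr e_n$ and $\|xy_n(1-f_n)\|\to0$. Since
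$(1-f_n)ze_n=0$, we also have
$$
\|(1-f_n)xy_n\|\le\delta\|y_n\|+\|z\|\,\|(1-e_n)y_n\|.
$$
As $\delta$ is arbitrary, $d(xy_n)\to0$.

(ii) For $x\in\M$ take $z_n\in D\odot N$ and projections $e_n\in N$ with
$\tr e_n+\|(x-z_n)(1-e_n)\|\to0$. By (i), $(1-e_n)x(1-e_n)\to x$ in measure.
Hence the bounded sequence $(1-e_n)z_n(1-e_n)\in D\odot N$ also tends to $x$
in measure. Now (i) shows that $\M$ is a $*$-algebra. It is norm closed because
$d\le2\|\cdot\|$.

By the Kaplansky density theorem and Chebyshev's inequality, every element of
$N$ is a limit in measure of elements of $S_0$. So every element of $D\odot N$
is a limit in measure of elements of $D\odot S_0$. By (i) and polynomial
approximation, continuous functional calculus of self-adjoint elements of $\M$
preserves convergence in measure. It remains to apply the function
$\max(-1,\min(t,1))$ to the real parts of the approximating elements at both
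stages.

(iii) Let $e_j$ be a projection witnessing $d(y_{j+1}-y_j)<\e_j$, and let
$f=\bigvee_{j\ge n}e_j$. For all $l>n$ we have
$$
\tr f+\|(y_l-y_n)(1-f)\|+\|(1-f)(y_l-y_n)\|\le\sum_{j\ge n}\e_j .
$$
The norm is weakly lower semicontinuous, so the same holds with $y$ in place of
$y_l$.
\end{proof}

A state on a $C^*$-algebra containing $S_0$ will be called \emph{invariant} if
it is invariant under conjugation by all the $u_\gamma$.

\begin{lem}\label{lem:invariant}
Every invariant state $\f$ of $\M$ satisfies $\f=\f\circ E$. Consequently, for
every self-adjoint $x\in\M$ and every $\e>0$ there are
$\gamma_1,\dots,\gamma_m\in\G$ and self-adjoint $y_1,\dots,y_m\in\M$ such that
\begin{equation}\label{eq:witness}
\Bigl\|x-\sum_{i=1}^m(u_{\gamma_i}y_iu_{\gamma_i}^*-y_i)\Bigr\|<\|E(x)\|+\e .
\end{equation}
\end{lem}

\begin{proof}
We first recall why $\tr$ is the only invariant state of $N$. By Day's
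convexity argument, an invariant state is a weak$^*$ limit of normal states
$\tr(h_i\,\cdot)$ with $\|u_\gamma h_iu_\gamma^*-h_i\|_1\to0$ for all
$\gamma$. By the Powers--St{\o}rmer inequality the unit vectors
$h_i^{1/2}\in L^2(N)$ are almost invariant under conjugation. Since $\G$ is an
ICC Kazhdan group, their distance to $\C\wh1$ tends to zero. So the limit state
is $\tr$.

Applying this to $\f(a\,\cdot)$ with $a\in D_+$, we get $\f=\f\circ E$ on
$D\odot N$. In particular $|\f(y)|\le\|y\|(\tr e)^{1/2}+\|y(1-e)\|$ for all
$y\in\M$ and all projections $e\in N$. Thus $\f$ preserves limits in measure,
and $\f=\f\circ E$ on $\M$.

Now let a bounded hermitian functional on $\M$ annihilate all elements
$u_\gamma yu_\gamma^*-y$. Then it is invariant, and so are the two parts of its
Jordan decomposition. Hence it annihilates $x-E(x)$, and \eqref{eq:witness}
follows from the Hahn--Banach theorem.
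\end{proof}

\begin{dfn}\label{dfn:adm}
A $C^*$-algebra $A$ with $S_0\subset A\subset\M$ is \emph{admissible} if
\begin{enumerate}[\rm(a)]
\item every element of $\M$ is a limit in measure of elements of $A$;
\item $|\f(x)|\le\|E(x)\|$ for every invariant state $\f$ of $A$ and every
self-adjoint $x\in A$.
\end{enumerate}
\end{dfn}

The algebra $\M$ is admissible by Lemma~\ref{lem:invariant}. So is
$D\otimes S_0$. Indeed, (a) is Lemma~\ref{lem:measure}(ii). If $\f$ is an
invariant state of $D\otimes S_0$ and $a\in D_+$, then $\f(a\,\cdot)$ is a
trace on $S_0$, so $\f=\f\circ E$. The last argument also shows that
$T(D\otimes S_0)\cong T(D)$.

\begin{prop}\label{prop:adm}
If $A$ is admissible, then $T(A)\cong T(D)$, and each of the two properties of
Definition~\ref{dfn:T} holds for $A$ if and only if it holds for $D$.
\end{prop}

\begin{proof}
It is enough to prove this with $\M$ in place of $D$. Indeed, we can then apply
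the result both to $A$ and to $D\otimes S_0$, and use
Proposition~\ref{prop:LN}(iv).

Let $H$ be an $A$-bimodule and $\eta\in H^\G$. The positive functionals
$x\mapsto\<\eta,x\eta\>$ and $x\mapsto\<\eta,\eta x\>$ are invariant. By (b),
\begin{equation}\label{eq:two}
\|x\eta\|\le\|x\|_2\|\eta\|,\qquad\|\eta x\|\le\|x^*\|_2\|\eta\|
\qquad(x\in A).
\end{equation}
If $H$ is an $\M$-bimodule, then \eqref{eq:two} holds for all $x\in\M$. In that
case (a) shows that $H^A=H^\M$. It also shows that a net in $H^\G$ which is
almost central for $A$ is almost central for $\M$. The equality $H^A=H^\M$
implies that both properties pass from $A$ to $\M$.

For the converse, let $H$ be any $A$-bimodule and let $H_0$ be the closed span
of $AH^\G A$. Suppose that $x_n\in A$ tend to $x\in\M$ in measure. For
$a,b\in A$ and $\eta\in H^\G$, inequality \eqref{eq:two} and
Lemma~\ref{lem:measure}(i) give
$$
\|(x_n-x_l)a\eta b\|\le\|(x_n-x_l)a\|_2\,\|\eta\|\,\|b\|\to0
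\qquad(n,l\to\infty).
$$
So the left actions of $x_n$ converge strongly on $H_0$, and by the same
estimate the limit depends only on $x$. The right actions are treated in the
same way. By Lemma~\ref{lem:measure}(i) these limits make $H_0$ an
$\M$-bimodule. Any almost central net for $A$ in $H$ is asymptotic to a net of
unit vectors in $H^\G\subset H_0$, and the latter is almost central for $\M$.
Since $H_0^\M\subset H^A$, both properties pass from $\M$ to $A$.

Applied to $H=L^2(\tau)$, this construction extends every $\tau\in T(A)$ to a
tracial state of $\M$. The extension is unique by (a) and
Lemma~\ref{lem:invariant}. So restriction is an affine homeomorphism from
$T(\M)$ onto $T(A)$.
\end{proof}

It remains to find an admissible algebra which is simple and separable. For
this we must be able to adjoin solutions of inequalities like
\eqref{eq:witness} to a simple algebra without losing simplicity.

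Let $S$ be a simple separable $C^*$-algebra with $S_0\subset S\subset\M$. We
consider non-commutative polynomials in self-adjoint variables
$y=(y_1,\dots,y_m)$ with coefficients in $S$, that is, finite sums of monomials
$c_0y_{i_1}c_1\cdots y_{i_l}c_l$ with $c_j\in S$. The \emph{tails} of such a
monomial are the products $c_jy_{i_{j+1}}\cdots y_{i_l}c_l$, $0\le j\le l$. A
\emph{constraint} is a polynomial of degree at most one. For a finite set $\LL$
of constraints put
$$
U(\LL)=\{y\in\M_{\mathrm{sa}}^m:\ \|L(y)\|<1\text{ for all }L\in\LL\},
$$
and define $\ov U(\LL)$ in the same way with non-strict inequalities. If
$U(\LL)$ is not empty, then by convexity it is norm dense in $\ov U(\LL)$.

The next lemma is the main step. It changes a solution on a piece of small
measure, so that the norm of a given polynomial is almost attained on that
piece, where it can be read off from $S$. The way in which excision and
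Kadison's transitivity theorem are combined here is standard (cf.\
\cite{KOS}). So is the use of factors $(1-h)^{1/2}$ to insert new pieces while
keeping norms bounded (cf.\ \cite{Arv} and \cite[proof of the Main
Theorem]{PT}).

\begin{lem}\label{lem:step}
Suppose that $U(\LL)$ is bounded, $y\in U(\LL)$, $P$ is a polynomial and
$\e>0$. Then there are a finite set of constraints $\LL'\supset\LL$, a tuple
$y'\in U(\LL')$ with $d(y_i'-y_i)<\e$ for all $i$, and elements $b,c\in S$ with
$\|b\|\le1$, such that
\begin{equation}\label{eq:step}
\|P(x)b-c\|\le\e,\qquad\|P(x)\|\le\|c\|+\e
\qquad\text{for all }x\in\ov U(\LL').
\end{equation}
\end{lem}

\begin{proof}
1) Let $u=u_\gamma$, where $\gamma$ has infinite order. Choose a pure state
$\omega$ of $S$ with $\omega(u)=1$, and let $(\pi,H,\Omega)$ be its GNS triple.
When we evaluate a polynomial at operators on $H$, its coefficients act through
$\pi$.

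Put $\alpha=\sup\{\|P(x)\|:x\in\ov U(\LL)\}$ and choose $z\in U(\LL)$ with
$\|P(z)\|>\alpha-\e$. Represent $C^*(S,z)$ faithfully and unitally on a
separable Hilbert space. Since $S$ is simple, unital and infinite-dimensional,
Theorem~\ref{teo:tools}(i) applies to $\pi$ and the restriction of this
representation to $S$. Conjugating $z$ by a suitable unitary, we obtain
self-adjoint operators $Y=(Y_1,\dots,Y_m)$ on $H$ and a unit vector $\xi\in H$
with
$$
\|L(Y)\|<1\quad(L\in\LL),\qquad\|P(Y)\xi\|>\alpha-\e .
$$

Let $Q$ run over the tails of the monomials of $P$. By the Kadison transitivity
theorem there are a unitary $v\in S$ with $\pi(v)\Omega=\xi$ and a self-adjoint
tuple $s=(s_1,\dots,s_m)$ in $S$ such that $\pi(s_i)$ agrees with $Y_i$ on all
the vectors $Q(Y)\xi$. By induction on the degree, $\pi(Q(s))\xi=Q(Y)\xi$ for
all $Q$. Hence $\pi(P(s))\xi=P(Y)\xi$. Replacing the variables in each monomial
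one at a time, starting from the right, we find a constant $C>0$ such that
\begin{equation}\label{eq:tele}
\|(P(x)-P(s))b\|\le C\max_{i,Q}\|(x_i-s_i)Q(s)b\|
\qquad(x\in\ov U(\LL),\ b\in S).
\end{equation}

2) Let $a_n$ be as in Theorem~\ref{teo:tools}(ii). Let $f_j$ be continuous
functions on the circle with $0\le f_j\le1=f_j(1)$ and with supports shrinking
to $\{1\}$. Since $u$ is a Haar unitary, $f_j(u)\to0$ in measure. By
Lemma~\ref{lem:measure}(i) we can choose $j(n)$ so that the positive
contractions $g_n=a_nf_{j(n)}(u)a_n$ tend to $0$ in measure. They satisfy
$\pi(g_n)\Omega=\Omega$ and $\|g_nag_n-\omega(a)g_n^2\|\to0$ for all $a\in S$.

Let $\M_\infty=\ell^\infty(\M)/c_0(\M)$; it contains $\M$ as the constant
sequences. Let $\M_0\subset\M_\infty$ be the set of classes of sequences tending
to $0$ in measure. By Lemma~\ref{lem:measure}(i) it is a $C^*$-subalgebra with
$\M\M_0\subset\M_0$. Let $g\in\M_0$ be the class of $(g_n)$, and let $g'$ be the
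class of the sequence of powers $(g_n^n)$. Then
$$
gg'=g',\qquad gag=\omega(a)g^2\quad(a\in S).
$$
By transitivity $H=\pi(S)\Omega$. The formula $V(\pi(a)\Omega)=ag$ therefore
defines a linear isometry $V:H\to\M_0$ with
$$
V(\eta)^*V(\zeta)=\<\eta,\zeta\>g^2,\qquad aV(\eta)=V(\pi(a)\eta)\quad(a\in S).
$$
Let $\lambda$ be the linear map from the finite rank operators on $H$ to $\M_0$
which sends $\eta\<\zeta,\cdot\>$ to $V(\eta)V(\zeta)^*$. On the operators
supported by a subspace with orthonormal basis $\eta_1,\dots,\eta_r$ it is
conjugation by the row contraction $(V(\eta_1),\dots,V(\eta_r))$. So $\lambda$
is completely positive and contractive. Moreover, for $a,a'\in S$,
\begin{equation}\label{eq:lambda}
a\lambda(T)a'=\lambda(\pi(a)T\pi(a')),\qquad
\lambda(T)V(\eta)g'=V(T\eta)g' .
\end{equation}

3) Let $k$ run through an approximate unit of the compact operators on $H$
which consists of finite rank positive contractions and is quasicentral for
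$\pi(S)$ (see \cite{Arv}). Put $h=\lambda(k^2)$ and
$$
\Phi_k(x,T)=(1-h)^{1/2}x(1-h)^{1/2}+\lambda(kTk),
\qquad x\in\M,\ T\in B(H).
$$
This is a unital completely positive map $\M\oplus B(H)\to\M_\infty$. Define a
self-adjoint tuple $y^k$ by $y^k_i=\Phi_k(y_i,Y_i)$. Since
$1-(1-h)^{1/2}\in\M_0$, we have $y_i^k-y_i\in\M_0$.

By the first formula in \eqref{eq:lambda}, $h$ asymptotically commutes with $S$,
and hence so does $(1-h)^{1/2}$. The same formula then gives
$$
\|a\Phi_k(x,T)a'-\Phi_k(axa',\pi(a)T\pi(a'))\|\to0\qquad(a,a'\in S).
$$
Constraints have degree at most one and $\Phi_k$ is unital, so
$L(y^k)-\Phi_k(L(y),L(Y))\to0$. Consequently
\begin{equation}\label{eq:old}
\limsup_k\|L(y^k)\|\le\max(\|L(y)\|,\|L(Y)\|)<1\qquad(L\in\LL).
\end{equation}

By the second formula in \eqref{eq:lambda}, $(1-h)V(\eta)g'\to0$ for each
$\eta\in H$. Hence $(1-h)^{1/2}V(\eta)g'\to0$ and
$y_i^kV(\eta)g'\to V(Y_i\eta)g'$. For $\eta=Q(Y)\xi$ we have
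$V(\eta)g'=Q(s)vg'$ and $V(Y_i\eta)g'=s_iQ(s)vg'$. Thus
\begin{equation}\label{eq:new}
\lim_k\|(y_i^k-s_i)Q(s)vg'\|=0\qquad\text{for all }i,Q.
\end{equation}

4) Using \eqref{eq:old} and \eqref{eq:new}, fix $k$ so that $\|L(y^k)\|<1$ for
$L\in\LL$ and the norms in \eqref{eq:new} are less than $\e/C$. Lift $y^k$ to a
bounded sequence of self-adjoint tuples in $\M$. Let $y'$ be its $n$th term, and
put $b=vg_n^n$ and $c=P(s)b$. Let $\LL'$ consist of $\LL$ and the constraints
$$
x\mapsto C\e^{-1}(x_i-s_i)Q(s)b .
$$
If $n$ is large, then $y'\in U(\LL')$ and $d(y_i'-y_i)<\e$ for all $i$. The
first inequality in \eqref{eq:step} follows from \eqref{eq:tele}. The second one
follows from $\|P(x)\|\le\alpha$ and
$\|c\|\ge\|\pi(c)\Omega\|=\|P(Y)\xi\|>\alpha-\e$.
\end{proof}

\begin{lem}\label{lem:extend}
Let $\LL$ be a finite set of constraints, $y^0\in U(\LL)$ and $\e>0$. Then there
is $y\in\ov U(\LL)$ such that $d(y_i-y_i^0)\le\e$ for all $i$ and $C^*(S,y)$ is
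simple.
\end{lem}

\begin{proof}
Adding the constraints $y_i/r$ with $r$ large, we may assume that $U(\LL)$ is
bounded. List the polynomials with coefficients in a countable dense subset of
$S$ as $P_1,P_2,\dots$, each of them infinitely often. Apply
Lemma~\ref{lem:step} successively to $P_n$ and $\e_n=2^{-n}\e$. We obtain sets
$\LL\subset\LL_1\subset\LL_2\subset\cdots$, tuples $y^n\in U(\LL_n)$ and elements
$b_n,c_n\in S$.

Let $y$ be a weak cluster point of the tuples $y^n$. By
Lemma~\ref{lem:measure}(iii) it lies in $\M^m_{\mathrm{sa}}$ and
$d(y_i-y_i^0)\le\e$. Constraints are weakly continuous, so $y\in\ov U(\LL_n)$
for every $n$. Any non-zero $*$-homomorphism $\sigma$ defined on $C^*(S,y)$ is
isometric on $S$. By \eqref{eq:step},
$$
\|\sigma(P_n(y))\|\ge\|\sigma(P_n(y)b_n)\|\ge\|c_n\|-\e_n
\ge\|P_n(y)\|-2\e_n .
$$
So $\sigma$ preserves the norm on a dense subset of $C^*(S,y)$ and is therefore
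injective.
\end{proof}

\begin{proof}[Proof of Theorem \ref{teo:simple}]
We construct simple separable algebras $S_0\subset S_1\subset\cdots\subset\M$.
At each step we use Lemma~\ref{lem:extend} to perform one task of one of the
following two kinds, where $\e>0$ is rational.
\begin{itemize}
\item For $x$ from a countable dense set of self-adjoint contractions in
$D\otimes S_0$, adjoin a self-adjoint $y$ with $\|y\|\le2$ and $d(y-x)\le\e$.
\item For $x$ from a countable dense set of self-adjoint elements of an algebra
$S_j$ already constructed, adjoin $y_1,\dots,y_m$ satisfying \eqref{eq:witness}
with non-strict inequality. This is possible by Lemma~\ref{lem:invariant}.
\end{itemize}
There are countably many tasks, so they can be ordered in such a way that each
one is eventually performed. The closure $A$ of $\bigcup S_n$ is separable,
unital and simple. The tasks of the first kind and Lemma~\ref{lem:measure}(ii)
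give condition (a) of Definition~\ref{dfn:adm}. An invariant state of $A$
annihilates the sum in \eqref{eq:witness}, so the tasks of the second kind give
condition (b). It remains to apply Proposition~\ref{prop:adm}.
\end{proof}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{A construction of algebras without strong property (T)}
%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

Let $R$ be $\Z$ or $\Z[t]$, and let $G(R)$ be the group of $5\times5$ matrices
\begin{equation}\label{eq:group}
\begin{pmatrix}1&v&r\\0&g&w\\0&0&1\end{pmatrix},
\qquad g\in\SL_3(R),\quad v^{\mathsf T},w\in R^3,\quad r\in R .
\end{equation}
Such groups come from \cite{Cor}. They have property (T); see
\cite[Appendix]{KT} for $\Z[t]$, and note that $G(\Z)$ is a quotient of
$G(\Z[t])$. The matrices with $g=1$ form a Heisenberg group
$\mathrm{Heis}(R)$. Those with $g=1$, $v=0$ and $w=0$ form the centre of $G(R)$,
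which we identify with $R$.

For a character $\chi\in\wh R$ let $\tau_\chi$ be the extension of $\chi$ by
zero to $G(R)$. It defines a tracial state on $C^*_r(G(R))$, namely the
conditional expectation onto $C^*(R)=C(\wh R)$ followed by evaluation at $\chi$.
This state depends continuously on $\chi$. We call $\chi$ \emph{non-degenerate}
if its kernel contains no non-zero ideal of $R$.

\begin{lem}\label{lem:trace}
If $\chi$ is non-degenerate, then $\tau_\chi$ is the only tracial state of
$C^*_r(G(R))$ which restricts to $\chi$ on the centre of $G(R)$.
\end{lem}

\begin{proof}
An amenable normal subgroup of $\SL_3(R)$ has trivial image under every
evaluation map onto $\SL_3(\Z)$, so it is trivial. By Theorem~\ref{teo:BKKO} a
tracial state $\tau$ therefore vanishes outside $\mathrm{Heis}(R)$. Let
$x\in\mathrm{Heis}(R)$ be non-central. Its commutators with the elements of
$\mathrm{Heis}(R)$ fill the non-zero ideal of $R$ generated by the entries of
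$v$ and $w$. Hence $x$ is conjugate to $zx$ for some central $z$ with
$\chi(z)\ne1$. If $\tau$ extends $\chi$, then $\tau(x)=\tau(zx)=\chi(z)\tau(x)$,
and so $\tau(x)=0$.
\end{proof}

\begin{lem}\label{lem:BX}
Let $X$ be a non-empty compact metrizable space. There is a quotient $B_X$ of
$C^*_r(G(\Z[t]))$ with a unital central copy of $C(X)$, such that evaluation at
each $x\in X$ extends to a unique $\tau_x\in T(B_X)$. The map $x\mapsto\tau_x$
is a homeomorphism onto $\partial T(B_X)$.
\end{lem}

\begin{proof}
Embed $X$ in $[0,1/2]^{\mathbb N}$. For $x=(x_k)\in X$ define a character of
$R=\Z[t]$ by
$$
\chi_x(t^n)=\begin{cases}
\exp(2\pi ix_k),&n=2^{2k},\\
\exp(2\pi i\sqrt2),&n=2^{2k+1},\\
1&\text{otherwise}.
\end{cases}
$$
Let $p\in R$ be non-zero, with degree $m$ and leading coefficient $c$. Then
$\chi_x(t^{n-m}p)=\exp(2\pi ic\sqrt2)\ne1$ for large $n=2^{2k+1}$. So
$x\mapsto\chi_x$ identifies $X$ with a compact set of non-degenerate
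characters.

Let $B_X$ be the quotient of $C^*_r(G(R))$ by the ideal generated by
$C_0(\wh R\setminus X)$. The traces $\tau_x=\tau_{\chi_x}$ vanish on this ideal,
so $C(X)$ embeds centrally in $B_X$. Uniqueness follows from
Lemma~\ref{lem:trace}, and it implies that $\tau_x$ is extremal. An extremal
trace is multiplicative on the centre, so there are no others.
\end{proof}

\begin{teo}\label{teo:infinite}
For every infinite compact metrizable space $X$ there is a separable unital
$C^*$-algebra $D$ with $\partial T(D)\cong X$ which has property {\rm(T)} but
not strong property {\rm(T)}.
\end{teo}

\begin{proof}
Choose points $x_k\ne x_0$ of $X$ with $x_k\to x_0$. For $x\in X$ let $J_x$ be
the ideal of $B=B_X$ generated by $C_0(X\setminus\{x\})$. Put $J=J_{x_0}$ and
$$
D=B\otimes1+J\otimes M_2\subset B\otimes M_2 .
$$
The algebra $C(X)$ is central in $D$. The quotient of $D$ by the ideal generated
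by $C_0(X\setminus\{x\})$ is $(B/J_x)\otimes M_2$ for $x\ne x_0$, and it is
$B/J$ for $x=x_0$. Each of these quotients has a unique tracial state. Hence
$\partial T(D)$ consists of the restrictions of the traces $\tau_x\otimes\tr_2$,
where $\tr_2$ is the tracial state of $M_2$, and it is homeomorphic to $X$.

Suppose that a $D$-bimodule contains an almost central net. Since $B$ has
property (T), the bimodule contains a non-zero $B$-central vector $\eta$. If
$f\eta=0$ for all $f\in C_0(X\setminus\{x_0\})$, then $J\otimes M_2$ annihilates
$\eta$ on both sides, and $\eta$ is $D$-central. Otherwise choose such an
$f\ge0$ with $f\eta\ne0$, and put
$$
\zeta_{kl}=\sum_{i=1}^2(f\otimes e_{ik})\,\eta\,(f\otimes e_{li}),
\qquad k,l=1,2.
$$
These vectors are $B$-central. For $j\in J$ we have
$$
(j\otimes e_{mn})\zeta_{kl}=(f\otimes e_{mk})\,j\eta\,(f\otimes e_{ln})
=(f\otimes e_{mk})\,\eta j\,(f\otimes e_{ln})=\zeta_{kl}(j\otimes e_{mn}),
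$$
so they are $D$-central. They are not all zero, because
$\sum_{k,l}(f\otimes e_{kl})\zeta_{kl}=f^3\eta\ne0$. Thus $D$ has property (T).

Now give $M_2$ the Hilbert--Schmidt norm and consider
\begin{equation}\label{eq:drop}
H=\bigoplus_{k\ge1}L^2(\tau_{x_k})\otimes M_2,\qquad
\xi_k=\wh1\otimes e_{12}\ \text{ in the $k$th summand}.
\end{equation}
The vectors $\xi_k$ are $B$-central. For $a\in J\otimes M_2$ we have
$\|a\xi_k\|+\|\xi_ka\|\to0$, because $\tau_{x_k}\to\tau_{x_0}$ and
$\tau_{x_0}(J)=0$. So $\xi_k$ is an almost central sequence for $D$. Each summand
is the bimodule of an extremal trace of $D$. Hence $H^D$ is the closed span of
the vectors $\wh1\otimes1$ of the summands, and $P_D\xi_k=0$ for all $k$.
\end{proof}

For finite $X$ we will place infinitely many quotients of $C^*_r(G(\Z))$ as
corners in one algebra with a finite trace. Put $G=G(\Z)$, and let $z$ be the
generator $r=1$ of its centre. We write $\tau_\theta$ for $\tau_\chi$ when
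$\chi(z)=e^{2\pi i\theta}$. This character is non-degenerate if $\theta$ is
irrational.

Let $\Sigma\subset\R$ be a free abelian group of rank two. The group
$\Lambda=\Sigma^3\rtimes\SL_3(\Z)$ acts on $\R^3$ by volume preserving affine
maps. Let $C=C_0(\R^3)\rtimes_r\Lambda$, with canonical unitary multipliers
$u_\lambda$, and let $\Tr$ be its faithful trace given by Lebesgue measure. The
next lemma is an equivariant form of Rieffel's Morita equivalence of rotation
algebras \cite{Rieffel}. We give a direct proof.

\begin{lem}\label{lem:corner}
For every basis $a,b$ of $\Sigma$ with $a>0$ there are a full projection $q\in C$
with $\Tr q=a^3$ and a surjective $*$-homomorphism $\rho:C^*_r(G)\to qCq$ with
$\rho(z)=e^{2\pi ib/a}q$.
\end{lem}

\begin{proof}
We have $\Lambda=a\Z^3\rtimes\Lambda_b$, where
$\Lambda_b=b\Z^3\rtimes\SL_3(\Z)$. Below, $l$ runs over $a\Z^3$. Choose
$\f\in C_c(\R^3)$ with $\f\ge0$ and $\sum_l l\cdot\f^2=1$. For
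$\gamma\in\Lambda_b$ consider the finite sum
$$
\tilde u_\gamma=\sum_l\f\,u_lu_\gamma\,\f\in C .
$$
Since $a\Z^3$ is normal in $\Lambda$, we have $\sum_l(l\gamma)\cdot\f^2=1$. This
gives $\tilde u_\gamma\tilde u_{\gamma'}=\tilde u_{\gamma\gamma'}$, and clearly
$\tilde u_\gamma^*=\tilde u_{\gamma^{-1}}$. In particular $q=\tilde u_e$ is a
projection, and $\Tr q=\int\f^2=a^3$. If $f\in C_c(\R^3)$ is real and its
support has diameter less than $a$, then $\sum_lfu_lqu_l^*f=f^2$. So $q$ is
full.

For a continuous $a\Z^3$-periodic function $\psi$ we have
$\tilde u_\gamma\psi=(\gamma\cdot\psi)\tilde u_\gamma$. For $f\in C_c(\R^3)$ and
$\lambda\in(a\Z^3)\gamma$ we have
$$
qfu_\lambda q=\psi\tilde u_\gamma,\qquad\text{where}\quad
\psi=\sum_l l\cdot\bigl(\f f\,(\lambda\cdot\f)\bigr).
$$
Hence the elements $\psi\tilde u_\gamma$ with $\psi$ periodic span a dense
subspace of $qCq$.

The group $G$ is the semidirect product of the group $\Z^4$ of rows $m=(v,r)$
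and the group of lower right $4\times4$ blocks $\gamma$ in \eqref{eq:group}.
Here $\gamma$ acts by $m\mapsto m\gamma^{-1}$. Identify $\gamma$ with the
element $x\mapsto gx+bw$ of $\Lambda_b$, and put
$\psi_m(x)=\exp(2\pi i(vx+rb)/a)$. Then $\gamma\cdot\psi_m=\psi_{m\gamma^{-1}}$.
So $\rho(m,\gamma)=\psi_m\tilde u_\gamma$ is a unitary representation of $G$ in
$qCq$. It generates $qCq$, and $\rho(z)=e^{2\pi ib/a}q$.

Finally, $\Tr(\psi_m\tilde u_\gamma)$ vanishes for $\gamma\ne e$ and equals
$\int_{[0,a]^3}\psi_m$ for $\gamma=e$. Thus $\Tr\circ\rho=a^3\tau_{b/a}$. Since
$\Tr$ is faithful and $\tau_{b/a}$ is a state on $C^*_r(G)$, the representation
$\rho$ extends to $C^*_r(G)$.
\end{proof}

We now choose $\Sigma$. Let $c_1,c_2,\ldots\in\{1,2\}$ be a sequence which is not
eventually periodic, and consider the continued fractions
$\theta_n=[0;c_{n+1},c_{n+2},\dots]$, $n\ge0$. They are pairwise distinct and
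lie in a compact set of irrational numbers contained in $[1/3,3/4]$. Put $a_0=1$
and $a_{n+1}=\theta_na_n$. Then $a_{n+2}=a_n-c_{n+1}a_{n+1}$, so every pair
$a_n,a_{n+1}$ is a basis of $\Sigma=\Z+\theta_0\Z$. Let $q_n$ and $\rho_n$ be
given by Lemma~\ref{lem:corner} for this basis. Then
$$
\rho_n(z)=e^{2\pi i\theta_n}q_n,\qquad\sum_n\Tr q_n=\sum_na_n^3<\infty .
$$

\begin{teo}\label{teo:two}
There is a separable unital $C^*$-algebra $D$ with exactly two extremal tracial
states which has property {\rm(T)} but not strong property {\rm(T)}.
\end{teo}

\begin{proof}
Choose an infinite set $I$ of indices along which $\theta_n$ converges to a
number $\theta_\infty$ different from all $\theta_n$, $n\in I$. This limit is
irrational. Let $J$ be the norm closure of the algebra of finite matrices
$(x_{mn})_{m,n\in I}$ with $x_{mn}\in q_mCq_n$. Let $p_n\in J$ be the diagonal
projection with the single entry $q_n$. It is full in $J$, and
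$p_nJp_n=q_nCq_n$ has a unique tracial state by Lemma~\ref{lem:trace}. The
diagonal sum $\rho=\bigoplus_{n\in I}\rho_n$ maps $C^*_r(G)$ unitally to the
multiplier algebra of $J$. Put
$$
D=J+\rho(C^*_r(G)),\qquad
\tau(x)=\Bigl(\sum_{n\in I}a_n^3\Bigr)^{-1}\sum_{n\in I}\Tr x_{nn}.
$$
Then $\tau\in T(D)$ and $\sum_n\tau(p_n)=1$, so $J$ is dense in $L^2(\tau)$.

Let us find $T(D)$. A bounded trace on $J$ is determined by its restriction to
the full corner $p_nJp_n$, so it is a multiple of $\tau$. Hence every tracial
state of $D$ is a convex combination of $\tau$ and a tracial state of $D/J$. The
algebra $D/J$ is a quotient of $C^*_r(G)$ in which $z=e^{2\pi i\theta_\infty}$.
By Lemma~\ref{lem:trace} it has at most one tracial state. It does have one: the
states $\tau(p_n\cdot p_n)/\tau(p_n)$ are tracial on $\rho(C^*_r(G))$, and their
weak$^*$ cluster points vanish on $J$. So $D$ has exactly two extremal tracial
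states, and $\tau$ is one of them.

Suppose that a $D$-bimodule $H$ contains an almost central net. Then it contains
a non-zero vector $\eta$ commuting with $\rho(C^*_r(G))$. The numbers
$e^{2\pi i\theta_n}$ are distinct isolated points of the spectrum of $\rho(z)$.
Therefore $p_n\in\rho(C^*_r(G))$ and $p_n\eta=\eta p_n$. If all these vectors
are zero, then $J\eta=\eta J=0$, and $\eta$ is $D$-central.

Otherwise we may assume that $\eta=p_n\eta=\eta p_n$ for some $n$ and that
$\|\eta\|=1$. This vector commutes with $p_nJp_n=p_n\rho(C^*_r(G))$, so it
induces the unique tracial state $\tau/\tau(p_n)$ on this corner. For
$x,x'\in Jp_n$ and $y,y'\in p_nJ$ we obtain
$$
\<x\eta y,x'\eta y'\>=\<\eta,x^*x'\,y'y^*\eta\>
=\frac{\tau((xy)^*x'y')}{\tau(p_n)} .
$$
The products $xy$ span a dense subspace of $L^2(\tau)$. So
$xy\mapsto\tau(p_n)^{1/2}x\eta y$ extends to an isometric bimodule map
$L^2(\tau)\to H$, and the image of $\wh1$ is a central unit vector. Thus $D$ has
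property (T).

Finally, consider the unit vectors $\xi_n=\tau(p_n)^{-1/2}p_n\wh1\in L^2(\tau)$.
They commute with $\rho(C^*_r(G))$, and for $j\in J$ we have
$\|j\xi_n\|+\|\xi_nj\|\le\|jp_n\|+\|p_nj\|\to0$. So they form an almost central
sequence. But $L^2(\tau)^D=\C\wh1$, and hence
$\|P_D\xi_n\|=\tau(p_n)^{1/2}\to0$.
\end{proof}

\begin{proof}[Proof of the Main Theorem]
(i) By Theorem~\ref{teo:ideal}(i) the algebra $\K(A)$ is of type I and its
spectrum has at most one point. A type I algebra, separable or not, is
postliminal \cite[\S4.6]{Sakai}. So $\K(A)$ is either zero or the algebra of
compact operators on a Hilbert space. In both cases it has continuous trace, and
Theorem~\ref{teo:ideal}(ii) applies.

(ii) By Theorem~\ref{teo:simple} it is enough to find a separable unital example
which need not be simple. If $X$ is infinite, we use
Theorem~\ref{teo:infinite}. If $X$ has $m\ge2$ points, we take
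$D\oplus\C^{m-2}$, where $D$ is the algebra from Theorem~\ref{teo:two}. By
Proposition~\ref{prop:LN}(iii) this direct sum has property (T) and does not
have strong property (T).
\end{proof}

\begin{rk}
Applying Theorem~\ref{teo:simple} to $B_X$, we see that every non-empty compact
metrizable $X$ is also the space of extremal traces of a simple separable unital
algebra which does have strong property (T).
\end{rk}

We conclude with two further differences between the two properties.

\begin{ex}\label{ex:crossed}
Let $D$ be the algebra from Theorem~\ref{teo:infinite}, and let $\Z/2\Z$ act on
it by conjugation with $\sigma=1\otimes(e_{11}-e_{22})$. Make the space $H$ from
\eqref{eq:drop} into a bimodule over $D\rtimes\Z/2\Z$ by letting the generator
$u$ act as $\sigma$ on the left and as $-\sigma$ on the right. Then
$u\xi_k=\xi_k=\xi_ku$, so the sequence $\xi_k$ is almost central for the crossed
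product. On the other hand, every $\zeta\in H^D$ commutes with $\sigma$, so
$u\zeta=-\zeta u$. Hence there are no non-zero central vectors, and
$D\rtimes\Z/2\Z$ does not have property (T), although $D$ does.

The pair $(D\rtimes\Z/2\Z,D)$ is co-rigid, and even strongly co-rigid, by
\cite[Theorem~4.6]{LN}. So property (T) does not pass to co-rigid extensions. By
the same theorem, strong property (T) passes to crossed products by all Kazhdan
groups.
\end{ex}

\begin{ex}\label{ex:nonBauer}
There are infinitely many $n$ with $c_{n+1}=1$ and $c_{n+2}=2$, and the
corresponding pairs $\{n,n+1\}$ are disjoint. Choose infinitely many of these
pairs so that $\theta_n\to\theta$ and $\theta_{n+1}\to\theta'$, and so that
neither limit occurs among the chosen terms. Then $\theta'<1/2<\theta$. Repeat
the construction of Theorem~\ref{teo:two}, with $I$ the union of the chosen pairs
and with $J$ replaced by the direct sum of its $2\times2$ blocks indexed by these
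pairs.

Each block is a direct summand of the resulting algebra $D$ and has a unique
tracial state. The proof of property (T) goes through, with the trace of the
relevant block in place of $\tau$. The traces of the blocks are extremal, and
they converge to the trace
$$
\frac{\tau_\theta+\theta^3\tau_{\theta'}}{1+\theta^3}
$$
of $D/J$. This trace is not extremal, because $z$ is central in $D/J$ and the
value at $z$ has modulus less than one. By Theorem~\ref{teo:simple} there is
therefore a simple separable unital $C^*$-algebra with property (T) whose trace
simplex is not a Bauer simplex.
\end{ex}

\end{document}
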